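# Sharp Bounds on the Capacity of Free-Space Optical Intensity Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the free-space optical intensity channel is bounded from both sides by one maximum-entropy expression, in which the input interval is widened at each end by $k$ noise standard deviations. For all peak- and average-power constraints, $k=\sqrt{2\pi/e}$ gives a lower bound and $k=\sqrt{\pi e/2}$ an upper bound. Neither constant can be improved, and the bounds never differ by more than $\log(e/2)<0.31$ nats. As the average power $\mathcal E$ grows, the capacity is determined up to $O(\mathcal E^{-3})$, uniformly in the average-to-peak ratio.

For an average-power constraint alone, the best constants in both bounds are identified. At low power, on–off keying is shown to achieve capacity up to $\mathcal E^{2-o(1)}$, and the first four terms of the capacity are computed.

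## I. Introduction

A free-space optical link with intensity modulation and direct detection is commonly modeled by the memoryless channel

$$Y=x+Z,\qquad x\ge0,\qquad Z\sim\mathcal N(0,\sigma^2). \tag{1}$$

The input is a light intensity, and $Z$ accounts for ambient light. Eye safety and the energy budget impose the constraints

$$0\le X\le A,\qquad \mathbb E[X]\le\mathcal E. \tag{2}$$

The capacity $C(A,\mathcal E)$ is the supremum of $I(X;Y)$ under (2), measured in nats. We allow $A=\infty$ and then write $C(\mathcal E)$. Only the ratios $A/\sigma$ and $\mathcal E/\sigma$ matter, so we set $\sigma=1$. By [1, Lemma 1], $C(A,\mathcal E)=C(A,A/2)$ whenever $\mathcal E>A/2$. We therefore assume that $\alpha=\mathcal E/A\le\frac12$.

Lapidoth, Moser, and Wigger [1] gave upper and lower bounds that are within 1 nat of each other when $\alpha>0.03$ or $A=\infty$. Their gap vanishes at high power for fixed $\alpha$. For $A=\infty$ they found the order of the capacity at low power, and Li [2] later proved that $C(\mathcal E)\sim\mathcal E\sqrt{\frac12\log(1/\mathcal E)}$. Also for $A=\infty$, the sphere-packing bound of Hranilovic and Kschischang [3] is usually quoted as

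$$C(\mathcal E)\le\log\Big(\sqrt{\tfrac e{2\pi}}\,(\mathcal E+2)\Big). \tag{3}$$

Further bounds appear in [4]–[6].

More is known when only the peak is constrained. McKellips [7] proved the upper bound $\log(1+A/\sqrt{2\pi e})$, which was refined in [8]. The recent paper [9] shows that $\sqrt{2\pi e}\,e^{C}-A$ converges at a stretched-exponential rate. It characterizes the limit by a variational problem on a half-line and gives bounds on it.

We present a pair of closed-form bounds that covers all $(A,\mathcal E)$ and has the best possible constants. We also find the next two terms of the high-power capacity when the average-power constraint is active. For $A=\infty$ we determine the best constant in (3), and we carry the low-power result of [2] from one term to four.

The lower bound does not use the entropy power inequality. It comes from an auxiliary backward channel, as in Blahut's variational formula [10]. Its input is an exponential density with atoms at the endpoints. For exponential noise and $A=\infty$, Verdú [11] showed that such an input is optimal. The upper bounds use duality [12], and the firm one uses an exponentially tilted version of the McKellips density.

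The half-line problem and the flatness of its solution are not new: see [9], and see [13] for flatness via a weighted commutator estimate. We include a short proof along the lines of [13] of the facts that we need.

Section II states the results and Section III proves them.

## II. Results

Let $\phi$ be the standard Gaussian density, $\Phi$ its distribution function, $Q=1-\Phi$, and $h_0=\frac12\log2\pi e$. For $k\ge0$ define

$$S_k(\lambda)=\int_{-k}^{A+k}e^{-\lambda y}\,dy,\qquad \Gamma_k(A,\mathcal E)=\min_{\lambda\ge0}\big\{\lambda\mathcal E+\log S_k(\lambda)\big\}-h_0. \tag{4}$$

The minimum is the largest differential entropy of a law on $[-k,A+k]$ with mean at most $\mathcal E$. The minimizer $\lambda_k$ is the parameter of the truncated exponential law on that interval with mean $\mathcal E$. In particular, $\lambda_k\le1/(\mathcal E+k)$. The two extreme cases are

$$\Gamma_k(A,A/2)=\log\frac{A+2k}{\sqrt{2\pi e}},\qquad \Gamma_k(\infty,\mathcal E)=\log\Big(\sqrt{\tfrac e{2\pi}}\,(\mathcal E+k)\Big).$$

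An auxiliary lemma defines the constants that govern the high-power regime.

**Lemma 1.** *Let $\psi(t)=t\log t-t+1$. For a measure $\nu\ge0$ on $[0,\infty)$, put $p=\phi*\nu$ and*

$$J(\nu)=\int_{\mathbb R}\big(\mathbf 1\{y<0\}-\psi(p(y))\big)\,dy,$$

*with $J(\nu)=-\infty$ if $\int_0^\infty\psi(p)=\infty$. Then $\kappa=\sup J$ is attained, and $\kappa<2$. The maximizing $p$ is unique. As $y\to+\infty$, the function $p-1$ and all its derivatives decay faster than any power of $y$.*

From now on $p$ denotes this maximizer, and

$$\tau=\frac{\kappa^2}2+\int_{\mathbb R}y\,\big(p(y)-\mathbf 1\{y>0\}\big)\,dy.$$

For orientation, take $\nu$ to be $3.4\,\delta_0+2.2\,\delta_{2.6}$ plus Lebesgue measure on $[3.65,\infty)$. Numerical quadrature gives $J(\nu)\approx1.986$, which places $\kappa$ between $1.98$ and $2$. No proof below uses this quadrature.

### A. Bounds on Capacity with an Average- and a Peak-Power Constraint

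**Theorem 1.** *Let $k_-=\sqrt{2\pi/e}\approx1.520$ and $k_+=\sqrt{\pi e/2}\approx2.066$. For all $A\in(0,\infty]$ and all finite $\mathcal E\in(0,A/2]$,*

$$\Gamma_{k_-}(A,\mathcal E)\le C(A,\mathcal E)\le\Gamma_{k_+}(A,\mathcal E). \tag{5}$$

*The statement becomes false if $k_-$ is increased or $k_+$ is decreased. Moreover,*

$$\Gamma_{k_+}-\Gamma_{k_-}\le\log\frac{\mathcal E+k_+}{\mathcal E+k_-}<\log\frac e2. \tag{6}$$

Note that (6) places no restriction on $\alpha$. The bounds (5) are not the tightest available at every point. At low power, for example, they should be combined with those of [1].

The lower bound is a special case of a result for arbitrary noise.

**Proposition 1.** *Let $N$ have a density and finite differential entropy, and put $c=e^{h(N)-1}$. Under (2), the capacity of the channel $Y=x+N$ is at least*

$$\min_{\lambda\ge0}\big\{\lambda\mathcal E+\log S_c(\lambda)\big\}-h(N).$$

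*For $A=\infty$ this equals $\log(1+\mathcal E/c)$.*

For $A=\infty$, exponential noise attains equality at every $\mathcal E$ [11]. It is therefore the worst noise of a given entropy.

**Theorem 2.** *As $\mathcal E\to\infty$, uniformly in $A\in[2\mathcal E,\infty]$,*

$$C(A,\mathcal E)=\Gamma_\kappa(A,\mathcal E)-\tau\lambda_\kappa^2+O(\mathcal E^{-3}). \tag{7}$$

*In particular, fix $0<\alpha<\frac12$ and let $\mu^*$ solve $\alpha=\frac1{\mu^*}-\frac1{e^{\mu^*}-1}$. Then*

$$C(A,\alpha A)=\log A+\chi(\alpha)+\frac{\kappa\,\mu^*\coth(\mu^*/2)}{A}+O(A^{-2}), \tag{8}$$

*where $\chi(\alpha)=\alpha\mu^*+\log\frac{1-e^{-\mu^*}}{\mu^*}-h_0$ is the constant found in [1].*

### B. Bounds on Capacity with an Inactive Average-Power Constraint

At $\mathcal E=A/2$, Theorem 1 takes the following form.

**Corollary 1.** *For every $A>0$,*

$$\log\Big(\frac2e+\frac A{\sqrt{2\pi e}}\Big)\le C(A,A/2)\le\log\Big(1+\frac A{\sqrt{2\pi e}}\Big).$$

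The upper bound is that of [7]. The lower bound exceeds the entropy-power bound $\frac12\log\big(1+\frac{A^2}{2\pi e}\big)$ of [1] for $A\ge1.3$. In this case (7) reads $C=\log\frac{A+2\kappa}{\sqrt{2\pi e}}+O(A^{-3})$, which is known from [9] with a smaller error term.

### C. Bounds on Capacity with Only an Average-Power Constraint

**Theorem 3.** *The function $\mathcal E\mapsto\sqrt{2\pi/e}\;e^{C(\mathcal E)}-\mathcal E$ is nondecreasing. It tends to $k_-$ at zero and to $\kappa$ at infinity. Hence, for all $\mathcal E>0$,*

$$\log\Big(1+\sqrt{\tfrac e{2\pi}}\,\mathcal E\Big)\le C(\mathcal E)\le\log\Big(\sqrt{\tfrac e{2\pi}}\,(\mathcal E+\kappa)\Big), \tag{9}$$

*and $k_-$ and $\kappa$ are the best constants in bounds of the form $\Gamma_k(\infty,\mathcal E)$.*

At every $\mathcal E$, the lower bound exceeds the bound $\frac12\log\big(1+\frac e{2\pi}\mathcal E^2\big)$ of [1], and the upper bound is strictly below (3). The gap in (9) is less than $0.275$ nats. By (7), the upper bound exceeds the capacity by $\tau\mathcal E^{-2}+O(\mathcal E^{-3})$.

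**Theorem 4.** *As $\mathcal E\downarrow0$, an input taking only two values, one of them zero, achieves $C(\mathcal E)$ up to $O(\mathcal E^{2-o(1)})$. If $D>1$ solves $De^{-D^2/2}=\mathcal E$, then*

$$\frac{C(\mathcal E)}{\mathcal E}=\frac D2-\frac1{\sqrt{2\pi}}+\frac1{2D}-\frac{3+\pi^2}{6\sqrt{2\pi}\,D^2}+O(D^{-3}). \tag{10}$$

*In particular, $C(\mathcal E)=\mathcal E\Big(\sqrt{\frac12\log\frac1{\mathcal E}}-\frac1{\sqrt{2\pi}}+o(1)\Big)$.*

We do not obtain a closed form for $\kappa$ or $\tau$, nor the terms of (7) beyond the second order.

## III. Derivation

Throughout, $q=e^{-\lambda A}$ and $z=\int_0^Ae^{-\lambda y}dy$, so that $1-q=\lambda z$. When $A=\infty$, we take $\lambda>0$ and $q=0$, and we omit all terms attached to the right endpoint.

### A. The Lower Bound

We prove Proposition 1 and may assume that the capacity is finite. It is concave and nondecreasing in $\mathcal E$, so it has a supporting line. That is, there is a slope $\lambda\ge0$ such that every input on $[0,A]$ with finite mean satisfies

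$$C(A,\mathcal E)\ge I(X;Y)+\lambda\,(\mathcal E-\mathbb E[X]). \tag{11}$$

If $A=\infty$, the capacity is unbounded in $\mathcal E$, so $\lambda>0$.

Suppose first that $\lambda\ge1/c$. The input $X=0$ gives $C\ge\mathcal E/c$. This suffices, because $S_c(1/c)\le ec=e^{h(N)}$.

Now suppose that $\ell=\lambda c<1$, and put $\gamma=1-\ell$. Let $m$ be Lebesgue measure on $(0,A)$ plus unit atoms at $0$ and $A$. Let $v(\cdot|y)$ be any probability density with respect to $m$. If $X$ has $m$-density $\pi$, the nonnegativity of relative entropy gives

$$I(X;Y)\ge\mathbb E\log\frac{v(X|Y)}{\pi(X)}.$$

Put $\beta(x)=\mathbb E\log v(x|x+N)$ and choose $\pi\propto e^{\beta(x)-\lambda x}$. Then

$$I(X;Y)-\lambda\mathbb E[X]\ge\log\Sigma,\qquad \Sigma=\int e^{\beta(x)-\lambda x}\,m(dx). \tag{12}$$

Let $s(y)=\Pr(N>y)^\gamma$, and let $N'$ have survival function $s$. We take $v(\cdot|y)$ to be the law of $y-N'$ clipped to $[0,A]$:

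$$v(0|y)=s(y),\qquad v(A|y)=1-s(y-A),\qquad v(x|y)=-s'(y-x)\quad(0<x<A).$$

The survival function of $N$, evaluated at $N$, is a uniform variable $U$ on $(0,1)$. Since $\mathbb E\log U=-1$ and $1-U^\gamma\ge\gamma(1-U)$,

$$\beta(0)=-\gamma,\qquad \beta(A)\ge\log\gamma-1,\qquad \beta(x)=\log\gamma+1-\gamma-h(N)\quad(0<x<A).$$

Consequently,

$$e^{h(N)}\Sigma\ge ce^\ell+c(1-\ell)q+(1-\ell)e^\ell z.$$

For $\lambda=0$ the right side is $A+2c=S_c(0)$. For $\lambda>0$ it equals

$$\frac{e^\ell-q\,(1-\ell)(e^\ell-\ell)}\lambda\ \ge\ \frac{e^\ell-qe^{-\ell}}\lambda=S_c(\lambda),$$

because

$$(1-\ell)(e^\ell-\ell)=1-\ell+\frac{\ell^2}2-\sum_{n\ge3}\frac{(n-1)\ell^n}{n!}\le1-\ell+\frac{\ell^2}2-\frac{\ell^3}6\le e^{-\ell}.$$

Together with (11) and (12), this proves Proposition 1. For Gaussian noise $c=k_-$, which gives the lower bound in (5).

### B. The Upper Bound and Sharpness

For any positive integrable function $R$, duality [12] gives

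$$I(X;Y)\le\log\int R-\mathbb E\log R(Y)-h_0. \tag{13}$$

Suppose that $\phi*f\ge0$ on $[0,\infty)$. Choosing $R(y)=e^{f(y)+f(A-y)-\lambda y}$ yields

$$C(A,\mathcal E)\le\lambda\mathcal E+\log\int e^{f(y)+f(A-y)-\lambda y}\,dy-h_0. \tag{14}$$

We take $f(y)=\frac12(1-y^2)\mathbf 1\{y<0\}$. It is admissible, since $(\phi*f)(x)=\frac x2\big(\phi(x)-xQ(x)\big)\ge0$ for $x\ge0$. The integral in (14) is

$$z+(1+q)\,k_+e^{\lambda^2/2}+(1-q)\,e^{(1+\lambda^2)/2}\int_0^\lambda e^{-t^2/2}dt,$$

while

$$S_{k_+}(\lambda)=z+(1+q)\int_0^{k_+}\cosh(\lambda t)\,dt+(1-q)\int_0^{k_+}\sinh(\lambda t)\,dt.$$

Let $\lambda=\lambda_{k_+}$, which is less than $\frac12$. Since $k_+>2$,

$$k_+e^{\lambda^2/2}\le k_+\big(1+\tfrac23\lambda^2\big)\le\int_0^{k_+}\cosh(\lambda t)\,dt,$$

$$e^{(1+\lambda^2)/2}\int_0^\lambda e^{-t^2/2}dt\le e^{5/8}\lambda\le2\lambda\le\int_0^{k_+}\sinh(\lambda t)\,dt.$$

So the integral in (14) is at most $S_{k_+}(\lambda)$, which is the upper bound in (5).

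For sharpness, note that $C\to0$ as $\mathcal E\downarrow0$, both for $A=2\mathcal E$ and for $A=\infty$ [1]. In the first case $\Gamma_k\to\log(k/k_+)$, and in the second $\Gamma_k\to\log(k/k_-)$.

To prove (6), let $H(a,b)$ be the largest entropy on $[0,a]$ with mean at most $b$. Then $\Gamma_k=H(A+2k,\mathcal E+k)-h_0$. The function $H$ is nondecreasing in both arguments, and $H(ta,tb)=H(a,b)+\log t$. For $t=(\mathcal E+k_+)/(\mathcal E+k_-)$, the assumption $\mathcal E\le A/2$ gives $A+2k_+\le t(A+2k_-)$. This yields (6) and completes the proof of Theorem 1.

The same scaling with $t=2$ gives $C(A,\mathcal E)-C(A,\mathcal E/2)\le\log2$, because $k_+\le2k_-$. Hence, for Gaussian noise, the slope in (11) satisfies

$$\lambda\le2/\mathcal E. \tag{15}$$

### C. The Half-Line Problem

We now prove Lemma 1.

*Existence.* Let $M=\sup_x\nu([x,x+1])$. On $[x,x+1]$ we have $p\ge\phi(1)\,\nu([x,x+1])$, and for $y\le0$ we have $p(y)=O(Me^{-y^2/2})$. Since $1-\psi(t)\le2\sqrt t$,

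$$J(\nu)\le O(\sqrt M)-\psi\big(\max\{1,\phi(1)M\}\big).$$

Lebesgue measure on $[0,\infty)$ has finite $J$. Thus $\kappa$ is finite, and $M$ is bounded along a maximizing sequence. Along a vaguely convergent subsequence, the functions $p$ converge pointwise. Dominated convergence on $y<0$ and Fatou's lemma on $y>0$ show that the limit is a maximizer $\nu$. Strict convexity of $\psi$ makes $p$ unique.

The function $p$ and each of its derivatives are bounded. As $\int_0^\infty\psi(p)<\infty$, it follows that $p(y)\to1$ as $y\to+\infty$. Hence $|\log p|=O(|p-1|)$ on $[0,\infty)$. On the whole line, $|\log p(y)|=O(1+y^2)$.

Let $g=\phi*\log p$. Differentiate $J$ at $t=0$ along $\nu+t\delta_x$ with $t\ge0$, and along $(1+t\mathbf 1_B)\nu$ with $B$ bounded. Dominated convergence applies and gives

$$g\ge0\ \text{ on }[0,\infty),\qquad g=0\quad\nu\text{-a.e.} \tag{16}$$

*Decay.* Put $\omega=\nu-\mathrm{Leb}_{\mathbb R}$ and $u=p-1=\phi*\omega$. Fix $n\ge2$; constants may now depend on $n$. For a smooth function $w$ with bounded derivatives, Taylor's formula gives

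$$(\phi*(w\omega))(y)=w(y)u(y)+\sum_{j=1}^{n-1}\frac{w^{(j)}(y)}{j!}\,m_j(y)+O\Big(\sup_xe^{-|x-y|}|w^{(n)}(x)|\Big). \tag{17}$$

Here $m_j(y)=\int(x-y)^j\phi(x-y)\,\omega(dx)$. Expanding $(x-y)^j$ in Hermite polynomials shows that $m_j$ is a fixed linear combination of $u,u',\dots,u^{(j)}$.

For large $r$, take $\varepsilon=r^{-2}$ and $w(y)=1/\cosh(\varepsilon(y-r^4))$. Then

$$|w'|\le\varepsilon w,\qquad |w^{(j)}|=O(\varepsilon^jw),\qquad w(x)\le e^{|x-y|}w(y).$$

Write $\|F\|^2=\int wF^2$ and $a_j=\|u^{(j)}\|>0$, and note that $a_n=O(r)$. Integration by parts gives $a_j^2\le a_{j-1}(a_{j+1}+\varepsilon a_j)$, that is,

$$\frac{a_j}{a_{j-1}}\le\frac{a_{j+1}}{a_j}+\varepsilon.$$

Let $j\le n$. Either the first $j$ of these ratios are at most $2r$, or all later ratios up to the $n$-th are at least $r$. In the first case $a_j\le(2r)^ja_0$, and in the second $a_j\le r^{j-n}a_n$. Therefore

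$$a_j=O(r^jb),\qquad b=a_0+r^{1-n}. \tag{18}$$

By (17) and (18), the commutator $\Delta=\phi*(w\omega)-wu$ satisfies $\|\Delta/w\|=O(b/r)$.

On $y<0$ we have $w(y)\le2e^{-r^2}e^{\varepsilon y}$. So the integral of $w$ over $y<0$ against any fixed polynomial is smaller than every power of $1/r$. In particular, $\|\log p\|=O(b)$. By Fubini's theorem and (16),

$$\int(wu+\Delta)\log p=\int wg\,d\omega=-\int wg\,dx\le\int_{-\infty}^0w|g|\,dx=O(b^2/r).$$

Since $u\log p\ge u^2/\sup p$, the Cauchy–Schwarz inequality now gives $a_0^2=O(b^2/r)$. Thus $a_0=O(r^{1-n})$. For $j<n$, (18) then yields

$$u^{(j)}(r^4)^2\le\int\big|\big(w\,(u^{(j)})^2\big)'\big|\le2a_ja_{j+1}+\varepsilon a_j^2=O(r^{2j+3-2n}).$$

As $n$ is arbitrary, the asserted decay follows.

*Three identities.* The decay justifies Fubini's theorem in

$$\int p\log p=\int g\,d\nu=0,\qquad \int(yp+p')\log p=\int xg(x)\,\nu(dx)=0.$$

Also $\int p'\log p=-1$. Hence

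$$\int p\log p=0,\qquad \int y\,p\log p=1,\qquad \kappa=\int\big(p-\mathbf 1\{y>0\}\big). \tag{19}$$

*The bound $\kappa<2$.* Let

$$f(y)=\begin{cases}0.364-y^2/2,&y<0.8,\\-0.096,&1.2\le y<2,\\0.036,&2.2\le y<3,\\0,&\text{otherwise,}\end{cases}$$

and let $F=\phi*f$. Explicitly,

$$\begin{aligned}F(x)={}&\Big(0.364-\frac{1+x^2}2\Big)Q(x-0.8)+\frac{x+0.8}2\,\phi(x-0.8)\\&-0.096\,\big[Q(x-2)-Q(x-1.2)\big]+0.036\,\big[Q(x-3)-Q(x-2.2)\big].\end{aligned}$$

Gaussian tables give the following values, to within $10^{-5}$.

| $x$ | $0$ | $2.5$ | $2.6$ | $2.7$ |
|---|---|---|---|---|
| $F(x)$ | $0.00028$ | $0.00066$ | $0.00050$ | $0.00057$ |

On $[2.5,2.7]$ we have $F''\le0.364\,\phi'(-1.7)+0.096\int|\phi''|<0.2$. There $F$ falls below its piecewise linear interpolant by at most $0.2\,(0.1)^2/8=0.00025$. So $F$ is positive on this interval, and by the table it has a local minimum inside.

The measure $df$ changes sign three times. Gaussian convolution does not increase the number of sign changes [14], so $F'$ changes sign at most three times. Since $F(-\infty)=-\infty$, the function $F$ has no second local minimum. As $F(0)>0$ and $F(\infty)=0$, we conclude that $F\ge0$ on $[0,\infty)$.

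Finally, $\psi(p)\ge pf-e^f+1$ and $\int pf=\int F\,d\nu\ge0$. Hence

$$\kappa\le\int\big(e^f-\mathbf 1\{y>0\}\big)=e^{0.364}\sqrt{2\pi}\,\Phi(0.8)+0.8\,\big(e^{-0.096}+e^{0.036}-3\big)<1.9992.$$

### D. High Power

We prove Theorem 2. All estimates are uniform in $A\ge2\mathcal E$ and $0\le\lambda\le2/\mathcal E$. In this range $z\ge\mathcal E/3$.

*Two expansions.* Put $y_A=\min\{y,A-y\}$ and $P(y)=p(y_A)$. Let $F$ be either $p-\mathbf 1\{y>0\}$ or $p\log p$. Both decay faster than any power at $+\infty$ and at a Gaussian rate at $-\infty$. Since $qe^{\lambda y}\le1$ for $y\le A/2$, Taylor's formula gives

$$\begin{aligned}\int e^{-\lambda y}F(y_A)\,dy&=\int_{-\infty}^{A/2}(e^{-\lambda y}+qe^{\lambda y})F(y)\,dy\\&=(1+q)\int F-\lambda^2z\int yF+O(\mathcal E^{-2}).\end{aligned}$$

Likewise, $S_\kappa(\lambda)=z+(1+q)\kappa+\frac12\kappa^2\lambda^2z+O(\mathcal E^{-2})$. Using (19), we obtain

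$$\log\int e^{-\lambda y}P=\log S_\kappa(\lambda)-\tau\lambda^2+O(\mathcal E^{-3}), \tag{20}$$

$$\frac{\int e^{-\lambda y}P\log P}{\int e^{-\lambda y}P}=-\lambda^2+O(\mathcal E^{-3}). \tag{21}$$

*Upper bound.* By (16), $f=\log p$ is admissible in (14). By Lemma 1, $p(y)p(A-y)=P(y)(1+O(A^{-3}))$. Now (20) with $\lambda=\lambda_\kappa$ gives the upper half of (7).

*Lower bound.* Choose a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac13]$ and $\eta(t)+\eta(1-t)=1$. Let $\nu_A$ be the sum of $\eta(\cdot/A)\nu$ and its mirror image about $A/2$. This measure is supported on $[0,A]$. For $A=\infty$, let $\nu_A=\nu$. We claim that $p_A=\phi*\nu_A$ satisfies

$$p_A=P\,(1+O(A^{-3}))\quad\text{uniformly on }\mathbb R. \tag{22}$$

To see this, put $w=\eta(\cdot/A)$. Then

$$p_A(y)-1=(\phi*(w\omega))(y)+(\phi*(w\omega))(A-y).$$

For $A/8\le y\le7A/8$, this is $O(A^{-3})$ by (17) with $n=3$ and Lemma 1.

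For $y<A/8$, we have $|p_A(y)-p(y)|=O(e^{-(A/3-y)^2/2})$, because $\nu_A=\nu$ on $[0,A/3)$. On the other hand, $p(y)$ is at least a constant times $\phi(x_1+\max\{-y,0\})$, where $x_1$ is fixed with $\nu([0,x_1])>0$. The relative error is therefore $O(A^{-3})$. Symmetry covers $y>7A/8$, and (22) follows.

Now let $\lambda$ be the slope in (11), which lies in the required range by (15). Let $X$ have law proportional to $e^{-\lambda x}\nu_A(dx)$. The identity

$$\phi(y-x)e^{-\lambda x}=e^{-\lambda^2/2}\,e^{-\lambda(y-\lambda)}\,\phi(y-\lambda-x)$$

shows that $Y-\lambda$ has the density $\tilde p(y)\propto e^{-\lambda y}p_A(y)$. By (20)–(22),

$$\begin{aligned}h(Y)&=\log\int e^{-\lambda y}p_A+\lambda(\mathbb E[X]-\lambda)-\int\tilde p\log p_A\\&=\log S_\kappa(\lambda)-\tau\lambda^2+\lambda\mathbb E[X]+O(\mathcal E^{-3}).\end{aligned}$$

With $\Psi(\lambda)=\lambda\mathcal E+\log S_\kappa(\lambda)$, inequality (11) becomes

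$$C(A,\mathcal E)+h_0\ge\Psi(\lambda)-\tau\lambda^2-O(\mathcal E^{-3}).$$

It remains to replace $\lambda$ by $\lambda_\kappa$. On $[0,2/\mathcal E]$, the second derivative $\Psi''$ is the variance of a density bounded by $O(1/\mathcal E)$. It is therefore at least $2c_0\mathcal E^2$ for an absolute constant $c_0>0$. Since $\Psi'(\lambda_\kappa)=0$,

$$\Psi(\lambda)-\Psi(\lambda_\kappa)-\tau(\lambda^2-\lambda_\kappa^2)\ge c_0\mathcal E^2(\lambda-\lambda_\kappa)^2-\frac{4|\tau|}{\mathcal E}\,|\lambda-\lambda_\kappa|\ge-O(\mathcal E^{-4}).$$

This proves (7).

For (8), observe that $\Gamma_k(A,\alpha A)-\log A$ is a smooth function of $k/A$, equal to $\chi(\alpha)$ at zero. By (4), its derivative there is $\mu^*\coth(\mu^*/2)$.

### E. Monotonicity

We prove Theorem 3. Let $X\ge0$ have mean at most $\mathcal E$, and apply Proposition 1 with the noise $N=X+Z$ and $A=\infty$. The supremum over independent $X'\ge0$ with mean at most $\mathcal E'$ satisfies

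$$\sup_{X'}e^{h(X'+X+Z)-1}\ge e^{h(X+Z)-1}+\mathcal E'.$$

The input $X'+X$ has mean at most $\mathcal E+\mathcal E'$. Taking the supremum over $X$ gives

$$\sqrt{2\pi/e}\;e^{C(\mathcal E+\mathcal E')}\ge\sqrt{2\pi/e}\;e^{C(\mathcal E)}+\mathcal E'.$$

This is the asserted monotonicity. The limit at zero follows from $C(0+)=0$, and the limit at infinity follows from (7).

### F. Low Power

We prove Theorem 4. For $|\theta|\le1$ and small $\mathcal E$, define $d\ge3$ and $\epsilon$ by

$$\epsilon d=\mathcal E,\qquad \frac\epsilon{1-\epsilon}=e^{d\theta-d^2/2}. \tag{23}$$

Under the second relation, $\epsilon d$ is strictly decreasing in $d\ge3$. So $d$ is unique and continuous in $\theta$, and $\mathcal E=e^{-d^2/2+O(d)}$. All estimates below are uniform in $\theta$.

Let $I(\theta)$ be the mutual information of the input that equals $d$ with probability $\epsilon$ and $0$ otherwise. Its output density is

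$$p_\theta(y)=(1-\epsilon)\,\phi(y)\big(1+e^{d(y-d+\theta)}\big).$$

Define

$$G(x)=\mathbb E\log\big(1+e^{d(x+Z-d+\theta)}\big),\qquad i(x)=\frac{x^2}2-G(x)-\log(1-\epsilon),\qquad \Lambda(x)=\frac{i(x)-i(0)}x.$$

Then $i(x)$ is the relative entropy between $\mathcal N(x,1)$ and $p_\theta$, and $I(\theta)=i(0)+\mathcal E\Lambda(d)$. Also, $G$ is increasing, and $0\le G(0)\le-\log(1-\epsilon)$.

*Choice of $\theta$.* The nonnegative function $t\mapsto\log(1+e^{dt})-dt^+$ has integral $O(1/d)$. Hence

$$G(d+s)=d\,\mathbb E(Z+s+\theta)^++O(1/d),$$

and the same holds after differentiating once or twice in $s$. It follows that

$$\Lambda(d+s)-\frac d2\ \longrightarrow\ \frac s2-\mathbb E(Z+s+\theta)^+\qquad\text{in }C^2([-5,5]).$$

The limit has a strictly negative second derivative. Its first derivative at $s=0$ is $\frac12-\Phi(\theta)$. By the intermediate value theorem, we may fix $\theta$ so that $\Lambda'(d)=0$, and then $\theta\to0$. Set

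$$\lambda=\Lambda(d)=\frac d2-\frac1{\sqrt{2\pi}}+o(1).$$

For small $\mathcal E$ we have $\lambda\ge\frac{d-1}2$. We check that $\Lambda(x)\le\lambda$ for $0<x\le2d-5$.

- For $|x-d|\le5$, this follows from concavity and $\Lambda'(d)=0$.
- For $x\le d-5$, we have $\Lambda(x)\le x/2\le\lambda$.
- For $x=d+s$ with $5\le s\le d-5$, we have $G(x)-G(0)\ge d(s-1)$. Also $s(d-s)\ge4d$ once $d\ge25$. Hence
$$\Lambda(x)-\frac d2\le\frac{2d-s(d-s)}{2(d+s)}\le-\frac12.$$

*Converse.* Let $T=2d-\sqrt d$ and $R(y)=p_\theta(y)+e^{-\lambda y}\mathbf 1\{y>T\}$. We claim that

$$-\mathbb E\log R(x+Z)-h_0\le i(0)+\lambda x\qquad\text{for all }x\ge0. \tag{24}$$

For $x\le2d-5$, this follows from $R\ge p_\theta$ and $\Lambda(x)\le\lambda$. For $x>2d-5$, use $-\log R(y)\le\lambda y$ when $y>T$, and $-\log R(y)\le y^2/2+2$ when $y\le T$. This gives

$$-\mathbb E\log R(x+Z)\le\lambda x+O\Big(\mathbb E\big[(d^2+Z^2)\mathbf 1\{Z\le5-\sqrt d\}\big]\Big)=\lambda x+o(1),$$

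uniformly in $x$. Since $h_0>0$ and $i(0)\ge0$, (24) follows.

Inserting (24) into (13) gives $C(\mathcal E)\le I(\theta)+e^{-\lambda T}/\lambda$. As $\lambda T=(1-o(1))d^2$, we conclude that

$$C(\mathcal E)=\max_{|\theta|\le1}I(\theta)+O(\mathcal E^{2-o(1)}). \tag{25}$$

*Expansion.* Let $\theta\in[-1,1]$ be arbitrary again, and put $V=d(Z+\theta)$. Then $G(d)=\mathbb E\log(1+e^V)$. A change of measure gives $(1-\epsilon)G(0)=\epsilon\,\mathbb E[e^{-V}\log(1+e^V)]$. Therefore

$$I(\theta)=\epsilon\Big(\frac{d^2}2+1-\mathbb E\big[(1+e^{-V})\log(1+e^V)\big]\Big)+O(\epsilon^2).$$

Write

$$(1+e^{-v})\log(1+e^v)-1=(v-1)\mathbf 1\{v>0\}+\vartheta(v).$$

The function $\vartheta$ decays exponentially in both directions. Its integral over $v>0$ is $\frac{\pi^2}{12}+2\log2$, and over $v<0$ it is $\frac{\pi^2}{12}+1-2\log2$. Hence

$$\frac{I(\theta)}{\mathcal E}=\frac d2-\mathbb E(Z+\theta)^++\frac{\Phi(\theta)}d-\Big(1+\frac{\pi^2}6\Big)\frac{\phi(\theta)}{d^2}+O(d^{-3}).$$

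By (23), $(d-\theta)^2=D^2+\theta^2+2\log(d/D)+O(\mathcal E)$, so

$$d=D+\theta+\frac{\theta^2}{2D}+\frac\theta{D^2}+O(D^{-3}).$$

Substituting gives

$$\frac{I(\theta)}{\mathcal E}=\frac D2-\frac{\mathbb E|Z+\theta|}2+\frac{\Phi(\theta)+\theta^2/4}D+\frac{\theta/2-\theta\Phi(\theta)-(1+\pi^2/6)\phi(\theta)}{D^2}+O(D^{-3}).$$

The function $\frac12\mathbb E|Z+\theta|$ is even and strongly convex on $[-1,1]$. So the displayed terms are maximized at some $\theta=O(1/D)$. For such $\theta$ they equal

$$\frac D2-\frac1{\sqrt{2\pi}}+\frac1{2D}+\frac1{\sqrt{2\pi}}\Big(\frac\theta D-\frac{\theta^2}2-\frac{1+\pi^2/6}{D^2}\Big)+O(D^{-3}).$$

The bracket is largest at $\theta=1/D$. With (25), this proves (10). The last assertion of Theorem 4 follows from $D=\sqrt{2\log(1/\mathcal E)}+o(1)$.
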